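# Smooth envelopes as algebras of locally bounded functions on triangular representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aristov computed, as a Fréchet space, the envelope of a free algebra of finite rank with respect to Banach algebras of polynomial growth. We show that this envelope is the algebra of *all* locally bounded non-commutative functions on tuples of real triangular matrices. We prove this, together with an explicit structure theorem, for a class of finitely generated algebras that includes all hereditary algebras, all commutative algebras, surface group algebras, and free products of these. The identification fails for a certain finitely presented algebra and for the free algebra of countable rank.

## 1. Known results and new results

Algebras are real and unital. A Banach algebra $B$ has *polynomial growth*, written $B\in\mathsf{PG}$, if $\|e^{isb}\|$ is polynomially bounded in $s\in\mathbb R$ for each $b\in B$. The *envelope* $\widehat A$ of an algebra $A$ is its Hausdorff completion for the seminorms $\|\varphi(\cdot)\|$, where $\varphi:A\to B$ runs over homomorphisms with $B\in\mathsf{PG}$. Let $T_p$ be the algebra of real upper triangular $p\times p$ matrices, with the operator norm.

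### Known results

For $F_k=\mathbb R\langle x_1,\dots,x_k\rangle$, Aristov proved the isomorphism of Fréchet spaces
$$\widehat{F_k}\cong C^\infty(\mathbb R^k)\,\widehat\otimes\prod_{n\ge0}C^\infty(X)^{\widehat\otimes n},\qquad X=\bigsqcup_{1\le i<j\le k}\mathbb R^j. \tag{1}$$
The case $k\le2$ is the main theorem of [A2]. The general case is in [A3, Appendix A], and is the best previous result I know. His method embeds $\widehat{F_k}$ in a product of algebras of smooth triangular-matrix-valued functions.

He also treated finite-dimensional Lie algebras, the quantum plane, quantum $SL_2$, and finitely generated commutative algebras [A1–A3]. For a general quotient, $\widehat{F_k/J}=\widehat{F_k}/\overline J$ [A3], but this formula does not determine $\overline J$.

### Definitions

Let $A$ be generated by $x_1,\dots,x_k$. A *triangular nc function* $f$ assigns a matrix $f(\pi)\in T_p$ to every homomorphism $\pi:A\to T_p$, $p\ge1$, and respects intertwiners:
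$$S\pi(a)=\pi'(a)S\ \text{ for all }a\in A\quad\Longrightarrow\quad Sf(\pi)=f(\pi')S.$$
Here $S$ is any rectangular real matrix. Let $\mathcal N(A)$ consist of those $f$ for which all the seminorms
$$\|f\|_{(p,\rho)}=\sup\{\|f(\pi)\|:\ \pi:A\to T_p,\ \max_i\|\pi(x_i)\|\le\rho\}$$
are finite. No continuity of $f$ is assumed. With pointwise operations, $\mathcal N(A)$ is a Fréchet algebra. The definition is modelled on complex nc function theory, where local boundedness implies analyticity [KV].

Let $I$ be the ideal generated by the commutators. Put $M_0=A/I$ and $M_n=(I/I^2)^{\otimes_{M_0}n}$. We say that $A$ is of **tensor type** if all the multiplication maps $M_n\to I^n/I^{n+1}$ are bijective.

Let $P_n=\mathbb R[t_0,\dots,t_n]$, where $t_j=(t_{j,1},\dots,t_{j,k})$, and let $\mathcal E_n=C^\infty(\mathbb R^{k(n+1)})$. Then $M_n$ is a $P_n$-module: $t_{j,i}$ inserts $x_i$ after the $j$th tensor factor, or on the far left if $j=0$.

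Put $\Lambda=\{(i,j):1\le i<j\le k\}$ and $c_{(i,j)}=[x_i,x_j]$. Let $G_n$ and $\mathcal G_n$ be the free modules over $P_n$ and $\mathcal E_n$ with basis $e_\alpha$, $\alpha\in\Lambda^n$. Let $R_n$ be the kernel of the $P_n$-linear surjection
$$G_n\to M_n,\qquad e_\alpha\mapsto c_{\alpha_1}\otimes\dots\otimes c_{\alpha_n},$$
and put $\mathcal R_n=\mathcal E_nR_n$. Finally, define linear maps $\sigma_n:G_n\to A$ by
$$\sigma_n\big(h_0(t_0)\cdots h_n(t_n)e_\alpha\big)=h_0(x)\,c_{\alpha_1}h_1(x)\cdots c_{\alpha_n}h_n(x),$$
with monomials ordered as $x_1^{\beta_1}\cdots x_k^{\beta_k}$.

### New results

**Theorem A.** *Let $A$ be a finitely generated algebra of tensor type.*

1. *Evaluation extends to an isomorphism of topological algebras $\widehat A\cong\mathcal N(A)$.*
2. *Let $\mathcal I_n$ be the closure of the image of $I^n$ in $\widehat A$. Then $\widehat A=\varprojlim\widehat A/\mathcal I_n$, and $\sigma_n$ induces a topological isomorphism*
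$$C^\infty(\mathbb R^{k(n+1)})\otimes_{P_n}M_n=\mathcal G_n/\mathcal R_n\ \cong\ \mathcal I_n/\mathcal I_{n+1}.$$
3. *The map $\sum_n\sigma_n$ extends to a continuous surjection $\prod_n\mathcal G_n\to\widehat A$. If each $\mathcal R_n$ has a closed complement $\mathcal C_n$ in $\mathcal G_n$, this surjection restricts to a topological isomorphism $\prod_n\mathcal C_n\cong\widehat A$.*

Formula (1) is part 3 for $A=F_k$; see §7. To my knowledge, part 1 is new already for $F_2$.

**Proposition B.** *If $I$ is flat as a left $A$-module, then $A$ is of tensor type. This flatness condition is preserved by free products, and it holds for:*

- *commutative algebras;*
- *hereditary algebras, such as free algebras and path algebras of finite quivers;*
- *$\mathbb R\Gamma$ when the group $[\Gamma,\Gamma]$ is free, for example for free groups and orientable surface groups;*
- *$U(\mathfrak g)$ when the Lie algebra $[\mathfrak g,\mathfrak g]$ is free;*
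- *the quantum planes.*

Neither hypothesis of Theorem A can be omitted.

**Theorem C.**

1. *There is a finitely presented algebra $A$ for which $\widehat A\to\mathcal N(A)$ is not injective.*
2. *On $F_\infty=\mathbb R\langle x_1,x_2,\dots\rangle$, the envelope topology is strictly finer than the topology given by the seminorms*
$$\sup\{\|\pi(\cdot)\|:\ \pi:F_\infty\to T_p,\ \|\pi(x_i)\|\le\rho_i\text{ for all }i\},$$
*where $p$ and the positive sequence $(\rho_i)$ are arbitrary.*

The proof of Theorem A does not use (1). We expand an arbitrary $f\in\mathcal N(A)$ as a series $\sum\sigma_n(g_n)$ with smooth coefficients. A uniform Artin–Rees theorem gives uniqueness of the leading coefficient modulo $\mathcal R_n$. Fefferman's finiteness principle gives its existence.

## 2. Tools

In this section and in §4, $G$ is a finitely generated free module over $P=\mathbb R[s_1,\dots,s_d]$, and $\mathcal G=C^\infty(\mathbb R^d)\otimes_PG$. We write $j_a^\kappa$ for the $\kappa$-jet at $a$, and $\|\cdot\|_{\kappa,\rho}$ for the $C^\kappa$ norm on $[-\rho,\rho]^d$. Let $L\subset G$ be a submodule. We use the following known theorems.

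**(PG)** If $B\in\mathsf{PG}$, its commutator ideal is nilpotent, and every $b\in B$ has a continuous functional calculus $C^\infty(\mathbb R)\to B$ [A1, 2.8, 2.9, 3.2].

**(M)** (Malgrange) The submodule $C^\infty(\mathbb R^d)L$ is closed in $\mathcal G$ [T, VI.1.5].

**(W)** (Whitney's spectral theorem) Let $u$ be a vector function of class $C^\kappa$ on an open set $\Omega$, with $j^\kappa_au\in j^\kappa_aL$ for all $a\in\Omega$. Then $u$ is a limit of elements of $L$ in the $C^\kappa$ topology on compact subsets of $\Omega$. This is [M, Ch. II, §1] combined with the density of polynomials.

**(H)** (Huneke's uniform Artin–Rees theorem) There is $c$ such that $\mathfrak a^lG\cap L\subset\mathfrak a^{l-c}L$ for *all* ideals $\mathfrak a\subset P$ and all $l\ge c$ [H, Theorem 4.12].

**(F)** (Finiteness principle; [F], [FL, Theorem 1]) There are $k^\#$ and $C$, depending only on $\kappa$, $d$ and the rank of $G$, with the following property. For each $a$ in a set $E\subset\mathbb R^d$, let $U_a$ be a coset of a submodule of the module of vector $\kappa$-jets at $a$. Suppose that for each $S\subset E$ with $\#S\le k^\#$, some function of $C^{\kappa,1}(\mathbb R^d)$ norm at most $b$ has its jet in $U_a$ for all $a\in S$. Then some function of norm at most $Cb$ has its jet in $U_a$ for all $a\in E$.

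### Hermite interpolation

Let $\mathcal Q$ be the set of nonconstant monic polynomials in one variable with only real roots. Let $\mathcal Q(D,\rho)$ consist of those with degree at most $D$ and roots in $[-\rho,\rho]$. For $q\in\mathcal Q$, the symbol $\mathfrak q$ denotes the ideal $(q(s_1),\dots,q(s_d))$ in whichever polynomial ring is under discussion.

Call $g\in G$ *$q$-reduced* if its degree in each variable is less than $\deg q$. Let $|g|$ be the sum of the absolute values of its coefficients.

Newton's interpolation formula, applied in each variable, shows that every $u\in\mathcal G$ is congruent modulo $\mathfrak q\mathcal G$ to a unique $q$-reduced element $H_qu$. If $u\in G$, then $u-H_qu\in\mathfrak qG$. Divided differences are bounded by derivatives, so
$$\sup_{q\in\mathcal Q(D,\rho)}|H_qu|\le C_{D,\rho}\|u\|_{dD,\rho}. \tag{2}$$

Say that $q$ is *$\kappa$-flat at* $a\in\mathbb R^d$ if it vanishes to order at least $\kappa+1$ at every coordinate of $a$. In that case $j_a^\kappa(\mathfrak q\mathcal G)=0$.

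### Two continuous maps

Write $\mathcal G_{\ge n}=\prod_{m\ge n}\mathcal G_m$ and $\mathcal G_{>n}=\mathcal G_{\ge n+1}$. Let $\varphi:A\to B$ be a homomorphism with $B\in\mathsf{PG}$. By (PG) and the identity $C^\infty(\mathbb R)^{\widehat\otimes d}=C^\infty(\mathbb R^d)$, each $\varphi\sigma_n$ is continuous in the $C^\infty$ topology. Also $\varphi(I^N)=0$ for large $N$. Hence $\sigma=\sum\sigma_n$ extends to a continuous linear map
$$\widehat\sigma:\mathcal G_{\ge0}\to\widehat A.$$

Consider operators on an orthogonal sum of $p$ Hilbert spaces, with $S$ self-adjoint and block diagonal and $V$ strictly block upper triangular. The Dyson series terminates and gives
$$\|e^{is(S+V)}\|\le\sum_{j<p}|s|^j\|V\|^j/j!. \tag{3}$$
In particular, the bounded $T_p$-valued functions on any set form an algebra in $\mathsf{PG}$. So evaluation extends to a continuous homomorphism $\gamma:\widehat A\to\mathcal N(A)$. Put $\Sigma=\gamma\widehat\sigma$.

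## 3. Normal ordering

Modulo $I^{n+1}$, the map $\sigma_n$ is the composite $G_n\to M_n\to I^n/I^{n+1}$. Thus
$$I^n=\sigma_n(G_n)+I^{n+1},\qquad \sigma_n(R_n)\subset I^{n+1}.$$
In §§3–6 we assume that $A$ is of tensor type, which means that
$$\sigma_n^{-1}(I^{n+1})=R_n\quad\text{for all }n. \tag{4}$$

Let $G,G'$ be finitely generated free modules over possibly different polynomial rings. Call an $\mathbb R$-linear map $T:G\to G'$ *tame* if it is continuous in the $C^\infty$ topologies and there is $c$ such that
$$T(\mathfrak q^lG)\subset\mathfrak q^{l-c}G'\quad\text{for all }q\in\mathcal Q,\ l\ge c.$$

Sums and composites of tame maps are tame. So are multiplication by a fixed polynomial and substitution of variables for variables. The divided difference in one variable,
$$\Delta h=\frac{h(s)-h(s')}{s-s'}=\int_0^1(\partial_sh)\big(s'+\lambda(s-s')\big)\,d\lambda,$$
is also tame. The integral gives continuity, and the rule $\Delta(h_1h_2)=\Delta h_1\cdot h_2(s')+h_1(s)\cdot\Delta h_2$ gives $c=1$.

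A *word map of weight $n$* is a linear map $\tau:\mathbb R[s_1,\dots,s_d]\to A$ that sends $s^\beta$ to the product $x_{i_1}^{\beta_1}\cdots x_{i_d}^{\beta_d}$ with fixed commutators $c_{\alpha_1},\dots,c_{\alpha_n}$ inserted, in this order, at fixed places. The commutators divide the word into gaps numbered $0,\dots,n$. The *symbol* of $\tau$ is the map to $G_n$ that multiplies by $e_\alpha$ after replacing each $s_\nu$ by $t_{j,i_\nu}$, where $j$ is the gap containing the $\nu$th power.

**Lemma 1.** *For a word map $\tau$ of weight $n$ there are tame maps $\tau_m$ with values in $G_m$, $m\ge n$, such that $\tau_n$ is the symbol of $\tau$ and*
$$\tau\equiv\sum_{n\le m<N}\sigma_m\tau_m\pmod{I^N}\quad\text{for every }N.$$

*Proof.* For generators $x,y$ we have
$$[x^a,y^b]=\sum_{a'+a''=a-1}\ \sum_{b'+b''=b-1}x^{a'}y^{b'}[x,y]\,y^{b''}x^{a''}.$$
So interchanging two adjacent powers in a gap changes $\tau$, up to sign, by a word map of weight $n+1$ composed with two divided differences. Finitely many interchanges put every gap in order. Therefore $\tau-\sigma_n\tau_n$ is a finite sum of word maps of weight $n+1$ composed with tame maps. Iterate. ∎

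**Lemma 2.** *Each $R_n$ has a finite set of generators $r_\nu$ for which there are tame maps $\theta_{\nu,m}:P_n\to G_m$, $m>n$, with*
$$\sigma_n(hr_\nu)\equiv\sum_{n<m<N}\sigma_m\theta_{\nu,m}(h)\pmod{I^N}\quad\text{for all }h\in P_n\text{ and all }N.$$

*Proof.* Let $n\ge1$. By right exactness of the tensor product, $R_n$ is generated by the elements
$$r_\nu=e_{\alpha_1}\otimes\dots\otimes r\otimes\dots\otimes e_{\alpha_n},$$
where $r$ belongs to a finite generating set of $R_1$ and stands in some position $j$. Define $\tau:P_n\to A$ by
$$h_0(t_0)\cdots h_n(t_n)\mapsto h_0(x)c_{\alpha_1}\cdots h_{j-1}(x)\,\sigma_1(r)\,h_j(x)\cdots c_{\alpha_n}h_n(x).$$

Expanding $\sigma_1(r)$ by its definition writes $\tau$ as a sum of word maps of weight $n$ composed with tame maps. Lemma 1 then gives a tame expansion of $\tau$ whose component in $G_n$ is $h\mapsto hr_\nu$.

On the other hand, $\sigma_1(r)\in I^2$, so it is also a linear combination of words containing two commutators. Lemma 1 now gives a tame expansion of $\tau$ that starts in $G_{n+1}$. Subtract the two expansions.

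For $n=0$, argue in the same way with $\tau(h)=h(x)\sigma_0(r_\nu)$, using $\sigma_0(r_\nu)\in I$. ∎

The maps $\theta_{\nu,m}$ extend to continuous maps $\theta_\nu:\mathcal E_n\to\mathcal G_{>n}$. By (PG) and the density of polynomials,
$$\widehat\sigma\Big(\sum_\nu u_\nu r_\nu\Big)=\widehat\sigma\Big(\sum_\nu\theta_\nu(u_\nu)\Big)\qquad(u_\nu\in\mathcal E_n). \tag{5}$$
In particular, $\widehat\sigma(\mathcal R_n)\subset\widehat\sigma(\mathcal G_{>n})$.

Let $\langle q\rangle$ be the two-sided ideal of $A$ generated by $q(x_1),\dots,q(x_k)$. Clearly $\sigma_n(\mathfrak qG_n)\subset\langle q\rangle$. The next lemma is a converse that is uniform in $q$.

**Lemma 3.** *For each $n$ there is $l$ such that, for all $q\in\mathcal Q$ and $g\in G_n$,*
$$\sigma_ng\in\langle q^l\rangle+I^{n+1}\quad\Longrightarrow\quad g\in R_n+\mathfrak qG_n.$$

*Proof.* Below, $c$ denotes a constant independent of $q$, $g$ and $l$. It increases finitely many times, and we take $l$ larger than its final value.

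Modulo $I^{n+1}$, the ideal $\langle q^l\rangle$ is spanned by the elements $\sigma_a(g')\,q(x_i)^l\,\sigma_b(g'')$ with $a+b\le n$. These are sums of values taken on $\mathfrak q^l$ by a fixed finite set of word maps. By Lemma 1,
$$\sigma_ng\equiv\sum_{m\le n}\sigma_mh_m\pmod{I^{n+1}},\qquad h_m\in\mathfrak q^{l-c}G_m.$$

Suppose that $j<n$ and $h_m=0$ for all $m<j$. Then $\sigma_jh_j\in I^{j+1}$, so $h_j\in R_j$ by (4). By (H), after increasing $c$, we can write $h_j=\sum u_\nu r_\nu$ with $u_\nu\in\mathfrak q^{l-c}$. Lemma 2 lets us absorb $\sigma_jh_j$ into the higher terms, increasing $c$ again.

After $n$ steps we have $\sigma_n(g-h_n)\in I^{n+1}$ with $h_n\in\mathfrak q^{l-c}G_n\subset\mathfrak qG_n$. Apply (4). ∎

## 4. An interpolation lemma

**Lemma 4.**

(a) *Given $G$, $\kappa$ and $\rho$, there are $D^\#$ and $C^\#$ with the following property. Let $L\subset G$ be any submodule, $r_0\in G$ and $b>0$. Suppose that for each $q\in\mathcal Q(D^\#,\rho+1)$ the coset $r_0+L+\mathfrak qG$ contains a $q$-reduced element of norm at most $b$. Then some $r\in r_0+L$ satisfies $\|r\|_{\kappa,\rho}\le C^\#b$.*

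(b) *Let $L\subset G$ be a submodule. Let $u_q\in G$, $q\in\mathcal Q$, satisfy $u_{q'}-u_q\in L+\mathfrak qG$ whenever $q\mid q'$. Suppose that, for each $D$ and $\rho$, the cosets $u_q+L+\mathfrak qG$ with $q\in\mathcal Q(D,\rho)$ have $q$-reduced representatives of uniformly bounded norm. Then some $u\in\mathcal G$ satisfies $H_qu\in u_q+L+\mathfrak qG$ for all $q$.*

*Proof.* In case (a), put $u_q=r_0$ for all $q$. In both cases, define $U_a^\kappa=j_a^\kappa(u_q+L)$, where $q$ is $\kappa$-flat at $a$. By compatibility, this does not depend on $q$.

Let $S\subset[-\rho-1,\rho+1]^d$ be a nonempty set of at most $k^\#$ points. The polynomial
$$q(s)=\prod_{a\in S}\prod_{i=1}^d(s-a_i)^{\kappa+1}$$
is $\kappa$-flat on $S$ and has degree at most $D^\#:=k^\#d(\kappa+1)$. Multiply its bounded reduced representative by a fixed cutoff function equal to $1$ near the cube. This verifies the hypothesis of (F). We obtain a $C^\kappa$ function $v$ with $j_a^\kappa v\in U_a^\kappa$ throughout the cube. In case (a) its norm is at most $Cb$, with $C$ independent of $L$ and $r_0$.

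For (a), use (W) to approximate $v-r_0$ within $b$, in the norm $\|\cdot\|_{\kappa,\rho}$, by an element of $L$.

For (b), let $v_\kappa$ be the function obtained with $\rho=\kappa\ge1$. The $\kappa$-jets of $v_{\kappa+1}-v_\kappa$ belong to those of $L$ on $[-\kappa-1,\kappa+1]^d$. By (W), we can successively modify the $v_\kappa$ by elements of $L$ so that
$$\|v_{\kappa+1}-v_\kappa\|_{\kappa,\kappa}\le2^{-\kappa}.$$
The limit $u$ is smooth, and $j_a^\kappa u\in U_a^\kappa$ for all $a$ and $\kappa$.

Fix $q$, and let $w$ be the class of $H_qu-u_q$ in $Y=G/(L+\mathfrak qG)$. It is also the class of $H_{q'}u-u_{q'}$ for every multiple $q'\in\mathcal Q$ of $q$. Choosing $q'$ to be $\kappa$-flat at $a$ shows that $w\in\mathfrak m_a^{\kappa+1}Y$, where $\mathfrak m_a$ is the maximal ideal of $a\in\mathbb R^d$. The module $Y$ is finite-dimensional and is supported at real points. Hence $w=0$. ∎

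## 5. Leading coefficients of nc functions

Put $A_{q,N}=A/(\langle q\rangle+I^N)$. This algebra is spanned by the images of the $q$-reduced elements of $G_m$, $m<N$, so it is finite-dimensional. Its commutator ideal is nilpotent and $q$ has only real roots, so its simple modules are one-dimensional. Its left regular representation is therefore triangular in a suitable basis.

The value of $f\in\mathcal N(A)$ at this representation commutes with right multiplications. It is thus left multiplication by an element $f_{q,N}\in A_{q,N}$. (If $A_{q,N}=0$, put $f_{q,N}=0$.)

If a triangular representation $\pi$ factors through $A_{q,N}$, the intertwiners $a\mapsto\pi(a)v$ show that $f(\pi)=\pi(f_{q,N})$. In particular, the elements $f_{q,N}$ are compatible with the quotient maps. By continuity and the density of polynomials,
$$(\Sigma g)_{q,N}=\sum_{m<N}\sigma_m(H_qg_m)\quad\text{in }A_{q,N}. \tag{6}$$

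Define closed ideals
$$\mathcal N_n=\{f\in\mathcal N(A): f_{q,n}=0\text{ for all }q\}.$$
Then $\mathcal N_0=\mathcal N(A)$ and $\Sigma(\mathcal G_{\ge n})\subset\mathcal N_n$. By Cayley–Hamilton, every homomorphism $A\to T_p$ factors through some $A_{q,p}$. Hence $\bigcap_n\mathcal N_n=0$.

**Proposition 5.** *For $g\in\mathcal G_n$, we have $\Sigma g\in\mathcal N_{n+1}$ if and only if $g\in\mathcal R_n$.*

*Proof.* The "if" part follows from (5). Conversely, (6) and Lemma 3 give $H_{q^l}g\in R_n+\mathfrak qG_n$ for every $q$. Taking $q$ to be $\kappa$-flat at $a$, we get $j_a^\kappa g\in j_a^\kappa R_n$ for all $a$ and $\kappa$. Now (W) and (M) give $g\in\mathcal R_n$. ∎

**Proposition 6.** *For every $f\in\mathcal N_n$ there is $u\in\mathcal G_n$ with $f-\Sigma u\in\mathcal N_{n+1}$.*

*Proof.* Write $A_q=A_{q,n+1}$ and $f_q=f_{q,n+1}$. Since $f\in\mathcal N_n$, the element $f_q$ lies in the image of $I^n$.

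For $0\le j\le n$, a *$j$-lift at $q$* is a $q$-reduced tuple $g=(g_j,\dots,g_n)\in\bigoplus_{m=j}^nG_m$ with $\sigma g=f_q$ in $A_q$. If $q\mid q'$, then $H_q$ sends $j$-lifts at $q'$ to $j$-lifts at $q$. We prove the following statement by induction on $j$.

> $(B_j)$ For all $D$ and $\rho$, there are $j$-lifts at all $q\in\mathcal Q(D,\rho)$ with uniformly bounded norms.

**Step 1: $(B_0)$ holds.** All bounds in this step are uniform over $q\in\mathcal Q(D,\rho)$. Give $A_q$ the quotient norm from the space of $q$-reduced tuples.

There are finitely many monomial vectors $e\in\bigoplus_{m\le n}G_m$ of degree less than $D$ in each variable. For each of them and each $i$, choose $e^{(i)}\in\bigoplus_{m\le n}G_m$, independently of $q$, with
$$x_i\sigma(e)\equiv\sigma(e^{(i)})\pmod{I^{n+1}}.$$
By (2), the norms $|H_qe^{(i)}|$ are bounded. So left multiplication by $x_i$ on $A_q$ has bounded operator norm.

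The dimension $p$ of $A_q$ is bounded as well. By John's theorem, the norm of $A_q$ is within a factor $\sqrt p$ of a Euclidean norm. Choose an orthonormal basis adapted to an invariant complete flag. The regular representation becomes a homomorphism $\pi:A\to T_p$ with all $\|\pi(x_i)\|$ bounded.

By the definition of $\mathcal N(A)$, the norm $\|f(\pi)\|$ is bounded. Hence so is the quotient norm of $f_q=f(\pi)1$. This is $(B_0)$.

**Step 2: $(B_j)$ implies $(B_{j+1})$ for $j<n$.** We find a bounded lift whose first component interpolates a bounded element of $R_j$, and then remove that component using (5).

Call a $j$-lift $g$ at $q$ *good* if $g_j\in R_j+\mathfrak qG_j$. Reductions of good lifts are good. Take $l$ from Lemma 3 for the index $j$. Any $j$-lift $g$ at $q^l$ satisfies $\sigma_jg_j\in\langle q^l\rangle+I^{j+1}$, so $H_qg$ is good. Since $l$ does not depend on $q$, estimate (2) shows that $(B_j)$ holds with good lifts.

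Fix $D$ and $\rho$. By (2),
$$\eta(z)=\sup_{q\in\mathcal Q(D,\rho)}\ \sum_{j<m\le n}|H_qz_m|$$
is a continuous seminorm on $\mathcal G_{>j}$. By (M) and the open mapping theorem, the surjection $(u_\nu)\mapsto\sum u_\nu r_\nu$ onto $\mathcal R_j$ is open. So (5) yields $\kappa$, $\rho'\ge\rho$ and $C_1$ such that every $r\in\mathcal R_j$ admits $z\in\mathcal G_{>j}$ with
$$\widehat\sigma r=\widehat\sigma z,\qquad\eta(z)\le C_1(1+\|r\|_{\kappa,\rho'}). \tag{7}$$

Take $D^\#$ and $C^\#$ from Lemma 4(a) for $G_j$, $\kappa$, $\rho'$. Put $\mathcal Q^\#=\mathcal Q(D^\#,\rho'+1)$. Let $h$ bound the dimension of the space of $q$-reduced tuples when $\deg q\le D$.

By $(B_j)$ for good lifts and by (2), there is $b>0$ with the following property. For all $q\in\mathcal Q(D,\rho)$ and $q_0,\dots,q_h\in\mathcal Q^\#$, there is a good $j$-lift at $qq_0\cdots q_h$ whose reductions at all divisors of this product have norm at most $b$.

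Now fix $q\in\mathcal Q(D,\rho)$. For $q'\in\mathcal Q^\#$, let
$$K(q')=\{H_qg':\ g'\text{ is a good }j\text{-lift at }qq',\ |g'|\le b,\ |H_{q'}g'|\le b\}.$$
These are compact convex sets in a space of dimension at most $h$. Any $h+1$ of them intersect, by the choice of $b$. By Helly's theorem they all contain a common point $g$. It is a good $j$-lift at $q$, and we may take $|g|\le b$ by including this condition in the definition of $K(q')$.

Choose $r_0\in R_j$ with $r_0\equiv g_j\pmod{\mathfrak qG_j}$, and put $L=R_j\cap\mathfrak qG_j$. Given $q'\in\mathcal Q^\#$, take $g'$ witnessing $g\in K(q')$. Since $g'$ is good, some $r'\in R_j$ is congruent to $g'_j$ modulo both $\mathfrak qG_j$ and $\mathfrak q'G_j$. Then $r'-r_0\in L$. Therefore
$$H_{q'}g'_j\in r_0+L+\mathfrak q'G_j,\qquad|H_{q'}g'_j|\le b.$$
Lemma 4(a) gives $r\in r_0+L$ with $\|r\|_{\kappa,\rho'}\le C^\#b$. Note that $r\in R_j$ and $H_qr=g_j$.

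Choose $z$ as in (7). By (6), the tuple $(g_m+H_qz_m)_{j<m\le n}$ is a $(j+1)$-lift at $q$. Its norm is at most $b+C_1(1+C^\#b)$, which does not depend on $q$. This proves $(B_{j+1})$.

**Step 3: conclusion.** Take $l$ from Lemma 3 for the index $n$. For each $q$, let $u_q$ be an $n$-lift at $q^l$. By Lemma 3, the cosets $u_q+R_n+\mathfrak qG_n$ are independent of this choice and are compatible under divisibility. By $(B_n)$ and (2), they satisfy the boundedness hypothesis of Lemma 4(b).

That lemma gives $u\in\mathcal G_n$ with $H_qu\in u_q+R_n+\mathfrak qG_n$ for all $q$. By (6), $(\Sigma u)_{q,n+1}=f_q$ for all $q$. ∎

## 6. Proof of Theorem A

Apply Proposition 6 repeatedly and use $\bigcap_n\mathcal N_n=0$. This gives
$$\Sigma(\mathcal G_{\ge n})=\mathcal N_n\quad\text{for every }n. \tag{8}$$

Next we show that $\ker\Sigma=\ker\widehat\sigma$. Suppose $g\in\mathcal G_{\ge n}$ and $\Sigma g=0$. Proposition 5 gives $g_n\in\mathcal R_n$. By (5), $\widehat\sigma g=\widehat\sigma g'$ for some $g'\in\mathcal G_{>n}$. Iterating, we get $\widehat\sigma g=\widehat\sigma g^{(N)}$ with $g^{(N)}\in\mathcal G_{\ge N}$. Since $g^{(N)}\to0$, we conclude that $\widehat\sigma g=0$.

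By (8) and the open mapping theorem, $\widehat\sigma=\delta\Sigma$ for a continuous linear map $\delta:\mathcal N(A)\to\widehat A$. Then $\gamma\delta$ is the identity, and $\delta\gamma$ is the identity on the range of $\widehat\sigma$. This range is dense: $A=\sum_{m<N}\sigma_m(G_m)+I^N$ for every $N$, and each defining seminorm of $\widehat A$ vanishes on some $I^N$. Thus $\delta=\gamma^{-1}$, which proves part 1.

The image of $I^n$ lies in $\mathcal N_n$ and is dense there by (8). So $\gamma(\mathcal I_n)=\mathcal N_n$. Propositions 5 and 6 and the open mapping theorem give $\mathcal G_n/\mathcal R_n\cong\mathcal I_n/\mathcal I_{n+1}$. Since $\widehat A$ is complete and every continuous seminorm vanishes on some $\mathcal I_n$, we have $\widehat A=\varprojlim\widehat A/\mathcal I_n$. This proves part 2.

The surjectivity in part 3 follows from (8) and part 1. If $\mathcal C_n$ complements $\mathcal R_n$, then $\mathcal C_n\to\mathcal N_n/\mathcal N_{n+1}$ is bijective. Successive approximation shows that $\prod_n\mathcal C_n\to\mathcal N(A)$ is bijective, and the open mapping theorem completes the proof. ∎

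**Corollary 7.** *Let $A$ be as in Theorem A. Every $f\in\mathcal N(A)$ is a limit of non-commutative polynomials, uniformly on bounded sets in each matrix size. Moreover, $f$ extends to an nc function on all triangular $k$-tuples that is $C^\infty$ on each $T_p^k$.*

*Proof.* The first assertion follows from part 1. For the second, write $f=\Sigma g$ and form $\widehat\sigma g$ in $\widehat{F_k}$. Each $C^\infty(T_p^k,T_p)$ is a projective limit of algebras in $\mathsf{PG}$ [A2, Corollary 2.8]. So the evaluation map $F_k\to C^\infty(T_p^k,T_p)$ extends continuously to $\widehat{F_k}$. The images of $\widehat\sigma g$ give the required extension. ∎

## 7. Examples

**Proof of Proposition B.** Suppose $I$ is left flat. Then $I^{n-1}\otimes_AI\to I$ is injective, so $I^{\otimes_An}\cong I^n$ by induction. Hence
$$I^n/I^{n+1}\cong M_0\otimes_AI^{\otimes_An}\cong M_n.$$

In a commutative algebra $I=0$, and in a hereditary algebra $I$ is projective. For $\mathbb R\Gamma$ and $U(\mathfrak g)$, the module $I$ is induced from the augmentation ideal of the group algebra of $[\Gamma,\Gamma]$, or of $U([\mathfrak g,\mathfrak g])$. Under the stated hypotheses that ideal is a free module. For a non-commutative quantum plane, $I=Axy\cong A$.

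Finally, let $A=A_1*A_2$, where both factors satisfy the flatness condition. The Mayer–Vietoris sequence of bimodules [D]
$$0\to A\otimes A\to(A\otimes_{A_1}A)\oplus(A\otimes_{A_2}A)\to A\to0$$
is exact and splits as a sequence of right modules. Tensoring with $M_0$ gives an exact sequence
$$0\to A\otimes M_0\to(A\otimes_{A_1}M_0)\oplus(A\otimes_{A_2}M_0)\to M_0\to0.$$
As an $A_i$-module, $M_0=(A_1/I_1)\otimes(A_2/I_2)$ is a direct sum of copies of $A_i/I_i$. Also $A$ is free as a right $A_i$-module. So the middle term has flat dimension at most $1$. The left term is free. Thus $M_0$ has flat dimension at most $1$, which means that $I$ is flat. ∎

**Recovering (1).** Let $A=F_k$ and $y=t_0-t_1$. The Jacobi identity shows that $R_1$ contains the elements
$$y_le_{ij}+y_ie_{jl}-y_je_{il}\qquad(i<j<l). \tag{9}$$
The representations $x_i\mapsto\begin{pmatrix}t_{0,i}&v_i\\0&t_{1,i}\end{pmatrix}$ show that $R_1$ is killed by the Koszul differential $\partial e_{ij}=y_iv_j-y_jv_i$. By exactness of the Koszul complex, the elements (9) generate $R_1$.

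Let $\mathcal J$ be the submodule they generate in $C^\infty(\mathbb R^k_y)^\Lambda$; it is closed by (M). Let $W\cong C^\infty(X)$ consist of the sums $\sum_{i<j}h_{ij}(y_1,\dots,y_j)e_{ij}$. Hadamard's lemma gives
$$h=h(y_1,\dots,y_j,0,\dots,0)+\sum_{l>j}y_lh_l(y_1,\dots,y_l).$$
Together with (9), this shows that $W+\mathcal J=C^\infty(\mathbb R^k)^\Lambda$.

The sum is direct because $\partial$ is injective on $W$. Indeed, let $j$ be maximal with some $h_{ij}\ne0$. The coefficient of $v_i$ in the image is $-y_jh_{ij}$ plus a function of $y_1,\dots,y_{j-1}$, and so is nonzero.

In the coordinates $t_0,\ t_0-t_1,\ \dots,\ t_{n-1}-t_n$ we now have
$$\mathcal G_n=C^\infty(\mathbb R^k)\,\widehat\otimes\,(W\oplus\mathcal J)^{\widehat\otimes n}.$$
Here $\mathcal R_n$ is the sum of the summands that contain a factor $\mathcal J$. Theorem A(3), with $\mathcal C_n=C^\infty(\mathbb R^k)\widehat\otimes W^{\widehat\otimes n}$, gives (1).

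## 8. Proof of Theorem C

### A finitely presented algebra

Let $\phi$ be a rotation of the plane by an irrational multiple of $2\pi$. Let $A$ have generators $x,y,a,b,c,d$ and relations
$$xy=yx,\qquad x^2+y^2=1,\qquad ac=ad,\qquad cb=db,$$
$$gc=cg,\qquad gd=d\,(g\circ\phi)\qquad(g=x,y).$$
The relations in the second line then hold for every trigonometric polynomial $g(x,y)$. Therefore
$$agcb=agdb=ad(g\circ\phi)b=ac(g\circ\phi)b=a(g\circ\phi)cb.$$
Every trigonometric polynomial of mean zero has the form $g-g\circ\phi$. So $agcb=(\int g)\,acb$, where $\int g$ is the mean over the circle.

A finite-dimensional representation $\pi$ kills some nonzero trigonometric polynomial $g$. Then $0=\pi(ag^2cb)=(\int g^2)\,\pi(acb)$. Thus $acb$ is zero in $\mathcal N(A)$.

Now consider the block upper triangular operators on $\mathbb R\oplus L^2(S^1)\oplus L^2(S^1)\oplus\mathbb R$ whose two middle diagonal blocks are multiplications by continuous real functions. By (3), they form an algebra in $\mathsf{PG}$. Represent the generators as follows:

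- $x$ and $y$ are $\operatorname{diag}(1,\cos,\cos,1)$ and $\operatorname{diag}(0,\sin,\sin,0)$;
- $a$ is the mean, in block $(1,2)$;
- $c$ is the identity and $d$ is $h\mapsto h\circ\phi^{-1}$, both in block $(2,3)$;
- $b$ is the inclusion of constants, in block $(3,4)$.

All the relations hold, and $acb$ has entry $1$ in block $(1,4)$. So $acb\ne0$ in $\widehat A$. ∎

### Countable rank

We adapt a construction and a complexity estimate from the theory of neural-network function spaces; compare [EW].

Let $\xi_1,\xi_2,\dots$ be the coordinates on $K=[0,1]^{\mathbb N}$, and put $\xi_0=1$. Define subsets of $C(K)$ by
$$U_0=\Big\{\sum_{i\ge0}a_i2^{-i}\xi_i:|a_i|\le1\Big\},\qquad U_{m+1}=U_0+\tfrac14\operatorname{absconv}\{|u|:u\in U_m\}.$$
These sets increase and are uniformly bounded by $3$. Let $U$ be the uniform closure of their union. It is the unit ball of a Banach space $B\subset C(K)$, and $|u|\in4U$ whenever $u\in U$.

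For $u\in U$ and $\psi\in C^2[-3,3]$, Taylor's formula gives
$$\psi(u)=\psi(-3)+\psi'(-3)(u+3)+\int_{-3}^3\psi''(t)(u-t)_+\,dt.$$
Since $(u-t)_+\in10U$, we get $\|\psi(u)\|_B\le C\|\psi\|_{C^2}$. Taking $\psi(t)=t^2$ and polarizing shows that $B$ is a Banach algebra under an equivalent norm. Taking $\psi(t)=\cos st$ and $\sin st$ shows that $B\in\mathsf{PG}$. Let $\varphi:F_\infty\to B$ send $x_i$ to $\xi_i$.

Given $z_1,\dots,z_N\in K$ and independent random signs $\varepsilon_j$, put
$$\mathsf r(V)=\mathbb E\sup_{u\in V}\Big|\sum_j\varepsilon_ju(z_j)\Big|.$$
Then $\mathsf r(U_0)\le2\sqrt N$. The contraction principle [LT, Theorem 4.12] gives $\mathsf r(\{|u|:u\in V\})\le2\,\mathsf r(V)$. Hence $\mathsf r(U_{m+1})\le2\sqrt N+\frac12\mathsf r(U_m)$, and so $\mathsf r(U)\le4\sqrt N$. Thus some choice of signs satisfies
$$\Big|\sum_j\varepsilon_ju(z_j)\Big|\le4\sqrt N\,\|u\|_B\quad\text{for all }u\in B. \tag{10}$$

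Fix $p$ and $(\rho_i)$, and choose $n>2p$. Let the $z_j$ be the $N=\nu^n$ points of the grid $\{1/\nu,2/\nu,\dots,1\}^n\times\{0\}$, with signs as in (10). Place disjoint bumps of width comparable to $1/\nu$ at these points, with these signs, and approximate their sum by a polynomial. We obtain a polynomial $h$ in $n$ variables with
$$\varepsilon_jh(z_j)\ge\tfrac12,\qquad\|h\|_{p,\rho}\le C\nu^p,\qquad\rho=\max(1,\rho_1,\dots,\rho_n).$$
By (10), the ordered polynomial $h(x)$ satisfies $\|\varphi(h(x))\|_B\ge\nu^{n/2}/8$.

On the other hand, for $Y\in T_p$ and a polynomial $g$ in one variable, the classical divided-difference formula reads
$$g(Y)_{ij}=\sum_{i=i_0<\dots<i_m=j}g[Y_{i_0i_0},\dots,Y_{i_mi_m}]\,Y_{i_0i_1}\cdots Y_{i_{m-1}i_m}.$$
So the entries of $\pi(h(x))$ involve only mixed divided differences of $h$ of total order less than $p$. When $\|\pi(x_i)\|\le\rho_i$, they are bounded by $C'\|h\|_{p,\rho}\le C''\nu^p$.

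Letting $\nu\to\infty$ shows that none of the matrix seminorms dominates $\|\varphi(\cdot)\|_B$. These seminorms form a directed family, and by (3) they are continuous in the envelope topology. This proves part 2. ∎

## References

[A1] O. Yu. Aristov, *Functions of class $C^\infty$ in non-commuting variables in the context of triangular Lie algebras*, arXiv:2103.06143.

[A2] O. Yu. Aristov, *Envelopes in the class of Banach algebras of polynomial growth and $C^\infty$-functions of a finite number of free variables*, arXiv:2401.10199.

[A3] O. Yu. Aristov, *Finitely $C^\infty$-generated associative and Hopf algebras*, arXiv:2408.11333.

[D] W. Dicks, *Mayer–Vietoris presentations over colimits of rings*, Proc. London Math. Soc. (3) 34 (1977).

[EW] W. E and S. Wojtowytsch, *On the Banach spaces associated with multi-layer ReLU networks*, arXiv:2007.15623.

[F] C. Fefferman, *A generalized sharp Whitney theorem for jets*, Rev. Mat. Iberoam. 21 (2005).

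[FL] C. Fefferman and G. K. Luli, *The Brenner–Hochster–Kollár and Whitney problems for vector-valued functions and jets*, Rev. Mat. Iberoam. 30 (2014); arXiv:1209.2449.

[H] C. Huneke, *Uniform bounds in Noetherian rings*, Invent. Math. 107 (1992).

[KV] D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, AMS, 2014; arXiv:1212.6345.

[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[M] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.

[T] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.
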